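\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{An elementary proof of strong consistency\\ of a log-GW high quantile estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To estimate quantiles exceeded with probability $n^{-\tau}$ from $n$
observations, de Valk proposed the log-Generalised Weibull (log-GW) tail
limit and an estimator built from three order statistics. His main theorem
says that this estimator is strongly consistent, locally uniformly in
$\tau>0$. This article gives a short proof from first principles. Its
probabilistic part consists of Markov's inequality and the first
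Borel--Cantelli lemma, and its analytic part needs no theorem on regular
variation. The proof also removes the assumption that the rank of the highest
order statistic, counted from the top, grows faster than $\log\log n$. As a
supplement, asymptotic normality is derived by the same method, with a
correction to the remainder term in the original statement.
\end{abstract}

\begin{quote}
\textbf{Mathematics Subject Classification (2020)}: 60G70, 62G32, 60F15, 26A12
\end{quote}

\section{Introduction}\label{sec:intro}

Safety standards often refer to levels far beyond the largest observation
on record. Let $X_1,X_2,\dots$ be independent with distribution function
$F$, and let $X_{1,n}\le\dots\le X_{n,n}$ be the first $n$ of them in
increasing order. The problem considered here is to estimate from these the
quantile with probability of exceedance $n^{-\tau}$, where $\tau$ may be
larger than one.

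\citet{dV} showed that a single first-order condition on $F$, the log-GW
tail limit, makes this possible. His main result (Theorem~4 of that article)
is almost sure convergence, locally uniformly in $\tau$, of an estimator
resembling that of \citet{P}. The condition has since been used for
multivariate extremes by \citet{dVb}. Other estimators based on it have been
shown to be asymptotically normal by \citet{dVC} and \citet{ADGG}. We know of
no proof of the consistency theorem other than the original one.

That proof locates the order statistics by means of a strong limit theorem for
weighted quantile processes \citep[Theorem~3]{EM}. It also uses two uniform
convergence theorems from \citet{BGT}, a reformulation of the tail limit in
terms of the survival function, and the proofs of two earlier approximation
results.

The present proof starts from the observation that much less precision is
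needed. On the standard exponential scale, the three order statistics are
separated by distances of order $\log n$, so errors of size $o(\log n)$ are
harmless. Markov's inequality gives this accuracy with summable error
probabilities (Lemma~\ref{lem}). Everything else follows from monotonicity
and continuity. The complete proof consists of Subsections~\ref{sub:main}
and~\ref{sub:lemma}.

The individual tools are classical. The inequality in Lemma~\ref{lem} is the
bound of \citet{C} applied to order statistics; for such inequalities, and for
sharper almost sure bounds than ours, see \citet{W} and
\citet[Chapter~10]{SW}. Combining the quantile transformation with locally
uniform convergence is the usual way to treat estimators of Pickands type
\citep{DdH}, and we keep this step from \citet{dV}. The bracketing at the end
is the familiar device for inverting monotone functions. Our contribution is
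to show that these tools suffice, and that they need fewer assumptions.

\section{The regularity condition}\label{sec:cond}

Let $H:=-\log(1-F)$, and let $q(y):=\inf\{x:H(x)\ge y\}$ for $y>0$ be the
quantile corresponding to the probability of exceedance $e^{-y}$. Since $H$
is nondecreasing and right-continuous,
\begin{equation}\label{eq:inv}
q(y)\le x\iff y\le H(x).
\end{equation}
As in \citet{dV}, we assume that $q(\infty)>1$, so $\log q(y)$ exists for
large $y$. Continuity of $F$ is not assumed.

For real $\theta$ and $\lambda>0$, put
$h_\theta(\lambda):=\int_1^\lambda t^{\theta-1}\,dt$. This is a smooth function
of $(\theta,\lambda)$, strictly increasing in $\lambda$. For a nondecreasing
function $f$ and a positive function $g$, the notation
$f\in ERV_{\{\theta\}}(g)$ means that
$(f(y\lambda)-f(y))/g(y)\to h_\theta(\lambda)$ as $y\to\infty$ for each
$\lambda>0$, and $f\in ERV$ means that this holds for some $\theta$ and $g$.
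The \emph{log-GW tail limit} is the condition
$\log q\in ERV_{\{\theta\}}(g)$, that is,
\begin{equation}\label{eq:logGW}
\lim_{y\to\infty}\frac{\log q(y\lambda)-\log q(y)}{g(y)}=h_\theta(\lambda)
\quad\forall\lambda>0.
\end{equation}
The normal, lognormal and Pareto distributions satisfy it with $\theta=0$,
$\frac12$ and $1$, respectively.

\section{Convergence of the high quantile estimator}\label{sec:est}

Fix $\iota>1$ and integers $k_2=k_2(n)\in\{1,\dots,n-1\}$ with
\begin{equation}\label{eq:k2}
\limsup_{n\to\infty}\frac{\log k_2}{\log n}<1.
\end{equation}
Put $k_j:=\lfloor n(k_2/n)^{\iota^{j-2}}\rfloor$ for $j\in\{0,1\}$, so that
$n>k_0\ge k_1\ge k_2$. Write $y_n:=\log(n/k_0)$ and $Q_{j,n}:=X_{n-k_j+1,n}$.
The estimator of $q(z)$ introduced by \citet{dV} is
\begin{equation}\label{eq:qhat}
\hat q_n(z):=Q_{0,n}\exp\bigl(\hat g_n h_{\hat\theta_n}(z/y_n)\bigr),
\end{equation}
where
\begin{equation}\label{eq:parhat}
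\hat\theta_n:=\frac1{\log\iota}\,
\log\frac{\log(Q_{2,n}/Q_{1,n})}{\log(Q_{1,n}/Q_{0,n})},
\qquad
\hat g_n:=\frac{\log(Q_{1,n}/Q_{0,n})}{h_{\hat\theta_n}(\iota)}.
\end{equation}
These expressions make sense when $0<Q_{0,n}<Q_{1,n}<Q_{2,n}$; otherwise they
may be given arbitrary fixed values. The error in terms of probability of
exceedance is measured by
\begin{equation}\label{eq:nuhat}
\hat\nu_n(z):=\frac{H(\hat q_n(z))}{H(q(z))}-1 .
\end{equation}
For $T>1$, let $I_n:=[T^{-1}\log n,\,T\log n]$. Thus $z\in I_n$ corresponds
to the probabilities $n^{-\tau}$ with $\tau\in[T^{-1},T]$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:logGW}, \eqref{eq:k2} and $k_2\to\infty$. Then almost surely,
$0<Q_{0,n}<Q_{1,n}<Q_{2,n}$ for all large $n$,
\begin{equation}\label{eq:A}
\hat\theta_n\to\theta,\qquad \hat g_n/g(y_n)\to1,
\end{equation}
and for every $T>1$,
\begin{gather}
\sup_{z\in I_n}|\hat\nu_n(z)|\to0,\label{eq:B}\\
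\sup_{z\in I_n}\frac{|\log\hat q_n(z)-\log q(z)|}{g(y_n)}\to0.\label{eq:C}
\end{gather}
If $\limsup_{y\to\infty}g(y)<\infty$, which is the case when $q\in ERV$, then
almost surely also
\begin{equation}\label{eq:D}
\sup_{z\in I_n}\frac{|\hat q_n(z)-q(z)|}{q(y_n)g(y_n)}\to0.
\end{equation}
\end{theorem}
\noindent\emph{Proof.} See Subsection~\ref{sub:main}.

\medskip
These are all the conclusions of Theorem~4 of \citet{dV}, where $k_2$ is
further required to be nondecreasing with $k_2/\log\log n\to\infty$.

\begin{remark}\label{rem:k}
Even $k_2\to\infty$ can be omitted. Moreover, the conclusions hold on one
event of probability one for all sequences $k_2$ satisfying \eqref{eq:k2}.
One may therefore take $k_2=1$, or choose $k_2$ from the data; see
Subsection~\ref{sub:k}.
\end{remark}

The same method gives the limiting distributions. Let $\tilde\theta_n$,
$\tilde q_n$ and $\tilde\nu_n$ be the deterministic quantities obtained from
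\eqref{eq:qhat}--\eqref{eq:nuhat} on replacing each $Q_{j,n}$ by
$q(\iota^jy_n)$, and put
\[
r_n:=y_n\sqrt{k_2},\qquad
Z_n:=r_nh_\theta(\iota)(\hat\theta_n-\tilde\theta_n),\qquad
\kappa(\lambda):=\frac{\partial}{\partial\theta}\,
\frac{h_\theta(\lambda)}{h_\theta(\iota)} .
\]

\begin{theorem}\label{thm:normal}
Under the assumptions of Theorem~\ref{thm:main}, suppose that $q$ is
differentiable and that $q'/q$ is regularly varying with index $\theta-1$.
Then
\begin{equation}\label{eq:Z}
Z_n\overset{d}{\to}N\bigl(0,(\iota^{\theta-2}/\log\iota)^2\bigr),
\end{equation}
and almost surely, for every $T>1$ and uniformly in $z=y_n\lambda\in I_n$,
\begin{align}
r_n\,\frac{\log\hat q_n(z)-\log\tilde q_n(z)}{g(y_n)}
&=\kappa(\lambda)Z_n+o(1+|Z_n|),\label{eq:Nq}\\
r_n\bigl(\hat\nu_n(z)-\tilde\nu_n(z)\bigr)
&=\lambda^{-\theta}\kappa(\lambda)Z_n+o(1+|Z_n|).\label{eq:Nnu}
\end{align}
In particular, both remainders tend to zero in probability, uniformly on $I_n$.
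\end{theorem}
\noindent\emph{Proof.} See Subsection~\ref{sub:normal}.

\begin{remark}\label{rem:as}
Theorem~5 of \citet{dV} states \eqref{eq:Z}--\eqref{eq:Nnu} with remainders
which are almost surely $o(1)$, for every $g$ satisfying \eqref{eq:logGW}.
For \eqref{eq:Nq}, that stronger assertion is false; see
Subsection~\ref{sub:as}. We do not claim it for \eqref{eq:Nnu} either. The
limiting distributions are not affected.
\end{remark}

\section{Discussion}\label{sec:disc}

The condition $k/\log\log n\to\infty$ is familiar from strong consistency of
Pickands' estimator \citep{DdH}. That estimator uses the ranks $k$, $2k$ and
$4k$, which lie only $\log2$ apart on the exponential scale, so its analysis
calls for errors of size $o(1)$ on that scale. The log-GW estimator spreads
its three ranks over a range of order $\log n$. This is why a crude bound can
replace the theory of quantile processes, and why no lower bound on $k_2$ is
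needed for consistency.

A second saving comes from working with the underlying exponential variables
and bracketing the estimate between two true quantiles. As a result, atoms of
$F$, a finite endpoint and the sign of $\theta$ need no separate treatment.

The argument gives no information on the rate at which the bias
$\log\tilde q_n-\log q$ vanishes relative to $g(y_n)$. For this, a rate of
convergence in \eqref{eq:logGW} must be assumed, as in Corollary~1 of
\citet{dV}.

\section{Proofs and a lemma}\label{sec:proofs}

Let $Y_1,Y_2,\dots$ be independent standard exponential variables. By
\eqref{eq:inv}, $q(Y_i)$ has distribution function $F$, so we may take
$X_i=q(Y_i)$ for all $i$. Then $X_{k,n}=q(Y_{k,n})$. Write
\[
D_{k,n}:=Y_{n-k+1,n}-\log(n/k).
\]

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}

\emph{The order statistics.}
Rounding down to an integer $k\ge1$ changes a logarithm by at most $1/k$. So
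by the definition of $k_j$ and by \eqref{eq:k2}, there is a $\delta>0$ such
that for large $n$ and $j\in\{0,1,2\}$,
\begin{equation}\label{eq:levels}
\log(n/k_j)=\iota^jy_n+O(1/k_1),\qquad \delta\log n\le y_n\le\log n .
\end{equation}
By Lemma~\ref{lem} in Subsection~\ref{sub:lemma}, almost surely
$|D_{k_j,n}|\le1+3k_2^{-1}\log n=o(y_n)$ for large $n$, and hence
\begin{equation}\label{eq:lambda}
\lambda_{j,n}:=Y_{n-k_j+1,n}/y_n\to\iota^j\qquad\forall j\in\{0,1,2\}.
\end{equation}
Fix an outcome for which \eqref{eq:lambda} holds. The rest is deterministic.

\medskip\noindent
\emph{The parameters and the quantiles.}
Put
\[
f_n(\lambda):=\frac{\log q(y_n\lambda)-\log q(y_n)}{g(y_n)} .
\]
By \eqref{eq:logGW}, $f_n\to h_\theta$ pointwise. The convergence is locally
uniform on $(0,\infty)$, because $h_\theta$ is continuous and the monotone
function $f_n$ lies between its values at neighbouring points of any finite
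grid. Therefore
\[
A_{j,n}:=f_n(\lambda_{j,n})=\frac{\log Q_{j,n}-\log q(y_n)}{g(y_n)}
\to h_\theta(\iota^j).
\]
The three limits are $0$, $h_\theta(\iota)$ and
$(1+\iota^\theta)h_\theta(\iota)$, so eventually
$0<Q_{0,n}<Q_{1,n}<Q_{2,n}$. By \eqref{eq:parhat},
\[
\iota^{\hat\theta_n}=\frac{A_{2,n}-A_{1,n}}{A_{1,n}-A_{0,n}}\to\iota^\theta,
\qquad
\frac{\hat g_n}{g(y_n)}=\frac{A_{1,n}-A_{0,n}}{h_{\hat\theta_n}(\iota)}\to1,
\]
which is \eqref{eq:A}. Consequently, locally uniformly in $\lambda>0$,
\[
\hat f_n(\lambda):=\frac{\log\hat q_n(y_n\lambda)-\log q(y_n)}{g(y_n)}
=A_{0,n}+\frac{\hat g_n}{g(y_n)}h_{\hat\theta_n}(\lambda)\to h_\theta(\lambda).
\]
By \eqref{eq:levels}, each $z\in I_n$ equals $y_n\lambda$ for some $\lambda$
in the fixed interval $K:=[1/T,T/\delta]$. So \eqref{eq:C} follows from
$\sup_K|\hat f_n-f_n|\to0$.

If $g$ is eventually bounded, the mean value theorem gives, uniformly on $K$,
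\[
\frac{|\hat q_n(z)-q(z)|}{q(y_n)g(y_n)}
=\frac{\bigl|e^{g(y_n)\hat f_n(\lambda)}-e^{g(y_n)f_n(\lambda)}\bigr|}{g(y_n)}
=O\bigl(|\hat f_n(\lambda)-f_n(\lambda)|\bigr),
\]
and \eqref{eq:D} follows. If $q\in ERV$, then
$q(2y)-q(y)=O(q(y)-q(y/2))=O(q(y))$, so
$g(y)\sim\log(q(2y)/q(y))/h_\theta(2)$ is indeed eventually bounded.

\medskip\noindent
\emph{The probabilities.}
Fix $\xi>1$. The differences $h_\theta(\lambda\xi)-h_\theta(\lambda)$ and
$h_\theta(\lambda)-h_\theta(\lambda/\xi)$ have positive minima on $K$. So for
large $n$ and all $\lambda\in K$, both $\hat f_n(\lambda)$ and $f_n(\lambda)$
lie strictly between $f_n(\lambda/\xi)$ and $f_n(\lambda\xi)$. Hence
\begin{equation}\label{eq:bracket}
\hat q_n(z),\ q(z)\ \in\ \bigl(q(z/\xi),\,q(z\xi)\bigr)\qquad\forall z\in I_n .
\end{equation}
By \eqref{eq:inv}, $H$ maps this interval into $[z/\xi,z\xi]$. Thus
$\xi^{-2}\le1+\hat\nu_n(z)\le\xi^2$ on $I_n$ for large $n$. As $\xi>1$ was
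arbitrary, this proves \eqref{eq:B}.\qed

\subsection{Details for Remark \ref{rem:k}}\label{sub:k}

The assumption $k_2\to\infty$ served only to give $D_{k_j,n}=o(\log n)$. It
therefore suffices to show that $\max_{k\le n}|D_{k,n}|=o(\log n)$ almost
surely. Fix $m\in\mathbb N$. As $\sum_nP(Y_n>(1+1/m)\log n)<\infty$, almost
surely $D_{1,n}\le m^{-1}\log n$ for large $n$. For $k<m\le n$, monotonicity
of the order statistics gives
\[
D_{m,n}-\log m\le D_{k,n}\le D_{1,n}+\log m .
\]
Using \eqref{eq:as} for $k\ge m$, we find that
$\limsup_n\max_{k\le n}|D_{k,n}|/\log n\le3/m$ almost surely. Now let
$m\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm:normal}}\label{sub:normal}

We keep the notation of Subsection~\ref{sub:main}. If $v$ is measurable and
regularly varying with index $\alpha$, then $v(y\lambda)/v(y)\to\lambda^\alpha$
locally uniformly in $\lambda>0$ \citep[Theorem~1.5.2]{BGT}. With $v=q'/q$,
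this gives $f_n'(\lambda)/f_n'(1)\to\lambda^{\theta-1}$ locally uniformly.
Integrating over $[1,2]$ and using $f_n(2)\to h_\theta(2)$ shows that
$f_n'(1)\to1$, so
\begin{equation}\label{eq:deriv}
f_n'(\lambda)\to\lambda^{\theta-1}\quad\text{locally uniformly in }\lambda>0 .
\end{equation}

Let $W_n:=\sqrt{k_2}\,D_{k_2,n}$. For fixed real $x$, the event $W_n>x$ occurs
exactly when at least $k_2$ of $Y_1,\dots,Y_n$ exceed
$\log(n/k_2)+x/\sqrt{k_2}$. The number of these exceedances is binomial, with
mean $k_2-x\sqrt{k_2}+O(1)$ and variance asymptotic to $k_2$. By the central
limit theorem, $W_n\overset{d}{\to}N(0,1)$.

By \eqref{eq:levels}, eventually $k_0/k_2\ge k_1/k_2\ge n^\eta$ for some
$\eta>0$. Since $x-1+e^{-x}\ge x^2/3$ on $[0,1]$, \eqref{eq:chernoff} gives
\[
P\bigl(\sqrt{k_2}\,|D_{k_j,n}|>\varepsilon\bigr)\le2\exp(-\varepsilon^2n^\eta/3)
\qquad\forall j\in\{0,1\},\ \varepsilon\in(0,1).
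\]
Hence $\sqrt{k_2}\,D_{k_j,n}\to0$ almost surely for $j\in\{0,1\}$. The
expansions below all hold almost surely. By \eqref{eq:levels},
$r_n(\lambda_{j,n}-\iota^j)=\sqrt{k_2}\,D_{k_j,n}+o(1)$. So by
\eqref{eq:deriv}, the vectors $A_n:=(A_{j,n})_{j=0}^2$ and
$B_n:=(f_n(\iota^j))_{j=0}^2$ satisfy
\begin{equation}\label{eq:AB}
r_n(A_n-B_n)=(0,\,0,\,\iota^{2\theta-2}W_n)+o(1+|W_n|).
\end{equation}

For $a_0<a_1<a_2$ and $\lambda>0$, define the smooth functions
\[
\Theta(a):=\frac1{\log\iota}\log\frac{a_2-a_1}{a_1-a_0},\qquad
\Phi(a,\lambda):=a_0+(a_1-a_0)\frac{h_{\Theta(a)}(\lambda)}{h_{\Theta(a)}(\iota)} .
\]
Then $Z_n=r_nh_\theta(\iota)(\Theta(A_n)-\Theta(B_n))$, and the left-hand side
of \eqref{eq:Nq} equals $r_n(\Phi(A_n,\lambda)-\Phi(B_n,\lambda))$. At the
common limit of $A_n$ and $B_n$,
\[
\frac{\partial\Theta}{\partial a_2}=\frac1{\iota^\theta h_\theta(\iota)\log\iota},
\qquad
\frac{\partial\Phi}{\partial a_2}
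=\kappa(\lambda)h_\theta(\iota)\frac{\partial\Theta}{\partial a_2}.
\]
The mean value theorem and \eqref{eq:AB} now give
$Z_n=(\iota^{\theta-2}/\log\iota)W_n+o(1+|W_n|)$, hence \eqref{eq:Z}, and
they give \eqref{eq:Nq} uniformly in $\lambda\in K$.

Finally, the deterministic part of Subsection~\ref{sub:main} also applies with
$\iota^j$ in place of $\lambda_{j,n}$, so \eqref{eq:B} and \eqref{eq:bracket}
hold for $\tilde\nu_n$ and $\tilde q_n$ as well. For large $y$, $q$ is
continuous and strictly increasing, and so $H(q(y))=y$. By \eqref{eq:bracket}
and the intermediate value theorem, $\hat q_n(z)=q(z(1+\hat\nu_n(z)))$, and
likewise for $\tilde q_n$. By \eqref{eq:deriv}, the left-hand side of
\eqref{eq:Nq} therefore equals
\[
r_n\bigl[f_n\bigl(\lambda(1+\hat\nu_n(z))\bigr)
-f_n\bigl(\lambda(1+\tilde\nu_n(z))\bigr)\bigr]
=(\lambda^\theta+o(1))\,r_n\bigl(\hat\nu_n(z)-\tilde\nu_n(z)\bigr)
\]
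uniformly on $I_n$, and \eqref{eq:Nnu} follows.\qed

\subsection{Details for Remark \ref{rem:as}}\label{sub:as}

Take $z=\iota^2y_n$, which eventually lies in $I_n$ if $T$ is large enough,
and note that $\kappa(\iota^2)=\iota^\theta\log\iota>0$. If
$\varepsilon(y)\downarrow0$, then $g/(1+\varepsilon)$ satisfies
\eqref{eq:logGW} too. If the remainder in \eqref{eq:Nq} were almost surely
$o(1)$ for both $g$ and $g/(1+\varepsilon)$, subtraction would give
$\varepsilon(y_n)Z_n\to0$ almost surely. We construct an $\varepsilon$ for
which this fails.

The variable $\limsup_n|Z_n|$ is unchanged by finite permutations of $(X_i)$,
so it is almost surely constant by the Hewitt--Savage zero-one law. By
\eqref{eq:Z}, the constant is $\infty$. We can thus choose $n_1<n_2<\dots$
such that $P(\max_{n_i<n\le n_{i+1}}|Z_n|>i)\ge\frac12$ for all $i$. Let
$\varepsilon:=1/i$ on $(\log n_i,\log n_{i+1}]$, and $\varepsilon:=1$ to the
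left of these intervals. Since $y_n\le\log n$, we have
$\varepsilon(y_n)\ge1/i$ for $n\le n_{i+1}$. Hence with probability at least
$\frac12$, $\varepsilon(y_n)|Z_n|>1$ infinitely often.\qed

\subsection{Lemma}\label{sub:lemma}

\begin{lemma}\label{lem}
For $1\le k\le n$ and $x>0$,
\begin{equation}\label{eq:chernoff}
P(|D_{k,n}|>x)\le2\exp\bigl(-k(x-1+e^{-x})\bigr).
\end{equation}
Consequently, almost surely for all large $n$,
\begin{equation}\label{eq:as}
|D_{k,n}|\le1+3k^{-1}\log n\qquad\forall k\in\{1,\dots,n\}.
\end{equation}
\end{lemma}

\begin{proof}
To bound $P(D_{k,n}>x)$ take $u=x$, and to bound $P(D_{k,n}<-x)$ take $u=-x$.
We may assume that $\log(n/k)+u\ge0$, since otherwise the event is impossible.
The number $N$ of $Y_1,\dots,Y_n$ exceeding $\log(n/k)+u$ is then binomial
with success probability $ke^{-u}/n$. In both cases the event implies
$u(N-k)\ge0$, so by Markov's inequality, its probability is at most
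\[
Ee^{u(N-k)}=e^{-ku}\Bigl(1+\frac kn(1-e^{-u})\Bigr)^n
\le\exp\bigl(-k(u-1+e^{-u})\bigr).
\]
As $\sinh x\ge x$, the bound for $u=-x$ does not exceed the bound for $u=x$.
This proves \eqref{eq:chernoff}. Taking $x=1+3k^{-1}\log n$ and summing over
$k$, we see that \eqref{eq:as} fails with probability at most $2n^{-2}$. The
Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Albert et~al.(2020)]{ADGG}
Albert, C., Dutfoy, A., Gardes, L., Girard, S. (2020). An extreme quantile
estimator for the log-generalized Weibull-tail model.
\emph{Econometrics and Statistics} 13, 137--174.

\bibitem[Bingham et~al.(1987)]{BGT}
Bingham, N.H., Goldie, C.M., Teugels, J.L. (1987). \emph{Regular Variation}.
Cambridge University Press.

\bibitem[Chernoff(1952)]{C}
Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a
hypothesis based on the sum of observations.
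\emph{Ann. Math. Statist.} 23, 493--507.

\bibitem[Dekkers and de~Haan(1989)]{DdH}
Dekkers, A.L.M., de Haan, L. (1989). On the estimation of the extreme-value
index and large quantile estimation. \emph{Ann. Statist.} 17, 1795--1832.

\bibitem[de~Valk(2016a)]{dV}
de Valk, C. (2016a). Approximation of high quantiles from intermediate
quantiles. \emph{Extremes} 19, 661--686. Results are numbered as in
arXiv:1307.6501, version dated March 4, 2016.

\bibitem[de~Valk(2016b)]{dVb}
de Valk, C. (2016b). Approximation and estimation of very small probabilities
of multivariate extreme events. \emph{Extremes} 19, 687--717.
arXiv:1503.00489.

\bibitem[de~Valk and Cai(2018)]{dVC}
de Valk, C., Cai, J.-J. (2018). A high quantile estimator based on the
log-generalized Weibull tail limit.
\emph{Econometrics and Statistics} 6, 107--128.

\bibitem[Einmahl and Mason(1988)]{EM}
Einmahl, J.H.J., Mason, D.M. (1988). Strong limit theorems for weighted
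quantile processes. \emph{Ann. Probab.} 16, 1623--1643.

\bibitem[Pickands(1975)]{P}
Pickands, J. (1975). Statistical inference using extreme order statistics.
\emph{Ann. Statist.} 3, 119--131.

\bibitem[Shorack and Wellner(1986)]{SW}
Shorack, G.R., Wellner, J.A. (1986). \emph{Empirical Processes with
Applications to Statistics}. Wiley, New York.

\bibitem[Wellner(1978)]{W}
Wellner, J.A. (1978). Limit theorems for the ratio of the empirical
distribution function to the true distribution function.
\emph{Z. Wahrsch. verw. Gebiete} 45, 73--88.

\end{thebibliography}

\end{document}
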